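\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
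\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{para}[equation]{}

\title[Closed embeddings of parahoric integral models]{Closed embeddings of parahoric integral models of Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,X)$ be a Shimura datum of Hodge type, $p$ a prime, and $K_p$ the stabilizer of a point of the extended Bruhat--Tits building. We prove that if $p\nmid|\pi_1(G^{\der})|$, then the integral model $\sS_K(G,X)$ admits a closed embedding into a Siegel integral model, so that it can be constructed without normalization. The group need not be quasi-split or tamely ramified, and $p=2$ is allowed. For odd $p$ the condition on $\pi_1$ can be dropped if $G^{\der}$ splits over an unramified extension. For arbitrary $G$ and $p$, we prove that the normalization is a universal homeomorphism at a suitable Siegel level. A single embedding can be chosen to work at all but finitely many primes, including any prescribed finite set of primes as above.
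\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results and outline}
Let $(G,X)\hookrightarrow(\GSp(V,\psi),S^\pm)$ be an embedding of Shimura data, and let $E$ be the reflex field of $(G,X)$. For a prime $p$, put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$. A point $\bx$ of the extended building of $G_{\Q_p}$ determines a smooth affine $\Z_p$-model $\cG$ of $G$ such that $\cG(W)$ is the stabilizer of $\bx$ in $G(L)$. Its identity component $\cG^\circ$ is parahoric. Put $K_p=\cG(\Z_p)$ and $K=K_pK^p$. Call a lattice $V_{\Z_p}\subset V_{\Q_p}$ \emph{adapted} if
\[G(L)\cap\GL(V_{\Z_p}\otimes W)=\cG(W).\]
Let $K'_p$ be the stabilizer of an adapted self-dual lattice, and let $K'=K'_pK'^p$. The integral model at a place above $p$ is defined as the normalization
\[\nu:\sS_K(G,X)\longrightarrow\sS_K^-(G,X)\]
of the closure of $\Sh_K(G,X)$ in $\sS_{K'}(\GSp,S^\pm)$. Our main theorem gives conditions under which the closure is already normal.

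\begin{theorem}\label{main}
Let $p$ be any prime, and assume one of the following.
\begin{enumerate}
\item[(a)] $p\nmid|\pi_1(G^{\der})|$.
\item[(b)] $G^{\der}$ splits over $L$ and, if $p=2$, the facet of $\bx$ in the building of $G^{\mathrm{ad}}_L$ has a special vertex.
\end{enumerate}
After replacing $(V,\psi)$ by a direct sum of copies of itself, there is an adapted self-dual lattice with the following property. For every sufficiently small $K^p$ there is $K'^p\supset K^p$ such that
\[\sS_K(G,X)\longrightarrow\sS_{K'}(\GSp,S^\pm)\]
is a closed embedding. Thus $\nu$ is an isomorphism.
\end{theorem}

Xu \cite{Xu} proved the embedding at hyperspecial level, which is a case of (b), and for the parahoric models of \cite{KP} when $G_{\Q_p}$ is residually split. Gleason, Lim and Xu \cite[\S1.3]{GLX} extended the parahoric case; see also \cite{Xu2}. In addition to (a), they assume that $p>2$, that $G_{\Q_p}$ is quasi-split and splits over a tame extension, and that $\cG=\cG^\circ$. Theorem \ref{main} removes these four assumptions. In particular, if $G^{\der}$ is simply connected it applies to every $p$ and every $\bx$.

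The topological part of the statement needs no hypothesis and no change of embedding.

\begin{theorem}\label{homeo}
For every $p$, every $\bx$, every adapted self-dual lattice and every sufficiently small $K^p$, there is $K'^p\supset K^p$ such that $\nu$ is a universal homeomorphism.
\end{theorem}

The choices can also be made uniformly in $p$.

\begin{theorem}\label{global}
Let $N>1$ be an integer, and let $\prod_{p\nmid N}K_p\subset G(\A_f^N)$ be a compact open subgroup, each $K_p$ being a stabilizer that satisfies (a) or (b). Some $(V,\psi)^{\oplus r}$ contains a self-dual lattice with the following property. For every sufficiently small level $K_N$ at $N$ there is $K'_N\supset K_N$ such that $\sS_K(G,X)\to\sS_{K'}(\GSp,S^\pm)$ is a closed embedding over $\Oo_E[1/N]$.
\end{theorem}

A finite morphism is a closed embedding if it is universally injective and unramified. We prove the two properties separately. As in \cite{Xu}, injectivity comes down to the following statement about the tensors $s_\alpha$ that define $G$.

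\begin{prop}\label{key}
Let $x,x'\in\sS_K(G,X)(k)$ have the same underlying abelian variety. If $s_{\alpha,\ell,x}=s_{\alpha,\ell,x'}$ for one prime $\ell\ne p$ and all $\alpha$, then $s_{\alpha,\cris,x}=s_{\alpha,\cris,x'}$ for all $\alpha$.
\end{prop}

Xu's idea is to lift both points, up to isogeny, to special points with the same torus. Such lifts need not exist when $G_{\Q_p}$ is not quasi-split. We construct them after a Weil restriction from a totally real field, a device familiar from \cite{KMS,KZ}. Proposition \ref{key} would also follow from the results on algebraic cycles announced in \cite{OAI}, which we do not use.

Unramifiedness is the larger part of the work. Following Kisin--Pappas \cite{KP} and Pappas \cite{Pa}, we construct a Dieudonn\'e display with $G$-structure over the local model. In \cite{KPZ} its versality is deduced from a horizontality property of the tensors (the embedding is ``very good''), which is verified there for suitable groups and $p>2$. We replace horizontality by a transversality condition on the local model alone (Definition \ref{transversal}), and we verify that condition in equal characteristic. Our construction asks only that the closure of $G^{\der}$ be smooth, so the centre of $G$ is unrestricted.

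When both (a) and (b) fail we prove only Theorem \ref{homeo}. The obstacle is the differential of $G^{\scn}\to G^{\der}$ in characteristic $p$, whose kernel also gives rise to the non-normal Schubert varieties of \cite{HLR}. We also do not claim a closed embedding for every adapted lattice.

\subsection{Organization}
Section \ref{sec2} recalls the integral models and the results on their tensors that we use. Section \ref{sec3} constructs transversal lattices, and Section \ref{sec4} shows that they give unramified morphisms. In Section \ref{sec5} we prove Proposition \ref{key} and the three theorems, and record the consequence for toroidal compactifications.

\section{Integral models of Hodge type}\label{sec2}

\subsection{Setup and notations}
\begin{para}\label{setup}
Shimura data satisfy the axioms of \cite[2.1.1]{De}. Let $\Pi$ be either $\{p\}$ or the set of primes not dividing $N$, and let $\Z_\Pi$ be the ring of rational numbers integral at $\Pi$. Fix a self-dual $\Z_\Pi$-lattice in $V$. For $p\in\Pi$ let $K'_p$ be its stabilizer, and let $K_p=G(\Q_p)\cap K'_p$. Write $K=K^\Pi\prod_{p\in\Pi}K_p$, and similarly for $K'$. We call $K^\Pi$ \emph{sufficiently small} if it lies in a neat compact open subgroup $K'^\Pi\subset\GSp(\A_f^\Pi)$. The intersection of all such $K'^\Pi$ is then $K^\Pi$.

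Let $\sS_{K'}$ be the Siegel moduli scheme over $\Oo_E\otimes\Z_\Pi$, and let $\sS_K$ be its normalization in $\Sh_K=\Sh_K(G,X)$. The scheme $\sS_K$ is finite over $\sS_{K'}$ and does not depend on $K'^\Pi$. If $\Sh_K\to\Sh_{K'}$ is a closed embedding, it is the normalization of the closure $\sS_K^-$.

Choose tensors $s_\alpha\in V^\otimes$ with stabilizer $G$. Let $\cA$ be the universal abelian scheme over $\sS_K$. Its level structure refines to a $K^\Pi$-level structure, which determines the $\ell$-adic tensors $s_{\alpha,\ell}$ for $\ell\notin\Pi$.
\end{para}

The following lemma is a form of the reduction in \cite[\S2.3]{Xu}.

\begin{lem}\label{noether}
There is a $K'$ such that any two geometric points $x,x'$ of $\sS_K$ with the same image in $\sS_{K'}$ satisfy $s_{\alpha,\ell,x}=s_{\alpha,\ell,x'}$ for $\ell\notin\Pi$, and such that $\Sh_K\to\Sh_{K'}$ is a closed embedding.
\end{lem}
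\begin{proof}
The closed subschemes $\sS_K\times_{\sS_{K'}}\sS_K$ of the Noetherian scheme $\sS_K\times\sS_K$ decrease with $K'^\Pi$. Choose $K'$ for which this subscheme is minimal. Then $x$ and $x'$ have the same image at every smaller level containing $K$. By neatness the isomorphisms $\cA_x\cong\cA_{x'}$ obtained at these levels coincide. This isomorphism therefore respects the $K^\Pi$-level structures, and hence the tensors.

For complex points $[h,g]$ and $[h',g']$, we obtain $\gamma\in\GSp(\Q)$ with $\gamma h=h'$ and $g'^{-1}\gamma g\in K^\Pi\prod K'_p$. The component at any $\ell\notin\Pi$ shows that $\gamma\in G(\Q)$, so the points are equal. The finite unramified map $\Sh_K\to\Sh_{K'}$ is thus a closed embedding.
\end{proof}

From now on $K'$ is as in Lemma \ref{noether}.

\subsection{Cohomological tensors over the integral model}
\begin{para}
Fix $p\in\Pi$ and an embedding $\overline\Q\hookrightarrow\overline L$. Let $\breve E=E\cdot L$, with ring of integers $\Oo$. Put $U=V_{\Q_p}^\vee$. The Hodge cocharacter $\mu$ has weights $0$ and $-1$ on $U$. Let $X_\mu\subset\Gr(U)_{\breve E}$ be the $G$-orbit of its weight $-1$ space. Its dimension is $d=\dim\Sh_K$.

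For $x\in\sS_K(k)$ put $D_x=H^1_{\cris}(\cA_x/W)[1/p]$. The $p$-adic \'etale tensors at a lift of $x$ give Frobenius-invariant tensors $s_{\alpha,\cris,x}\in D_x^\otimes$, which do not depend on the lift \cite[1.3.7]{KMS}. There is a tensor-preserving isomorphism $U_L\cong D_x$. Under it the Hodge filtration of every lift lies in $X_\mu$, and Frobenius becomes $b\sigma$ with $[b]\in B(G,\mu^{-1})$ \cite[\S1.3]{KMS}. Let $I_x\subset\Aut_\Q(\cA_x)$ be the subgroup fixing all $\ell$-adic and crystalline tensors.
\end{para}

\begin{theorem}[{\cite[Theorem 6.4.1]{KMS}}]\label{tate}
For each $\ell\neq p$, the group $I_{x,\Q_\ell}$ is the subgroup of $\Aut_\Q(\cA_x)_{\Q_\ell}$ fixing the $s_{\alpha,\ell,x}$. It has the same rank as $G$.
\end{theorem}

\begin{para}\label{unif}
Suppose that the lattice is adapted to $\bx$. The Dieudonn\'e module of $\cA_x$, together with the $s_{\alpha,\cris,x}$, determines a pointed integral local Shimura variety $\mathcal M^{\mathrm{int}}_{\cG,b,\mu}$ and a map from it to the Rapoport--Zink space of $\cA_x[p^\infty]$. We use two results, valid for all $p$ and $G$.
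\begin{enumerate}
\item The completions of $\mathcal M^{\mathrm{int}}_{\cG,b,\mu}$ at its base point and of $\sS_{K,\Oo}$ at $x$ are isomorphic as v-sheaves over the deformation space of $\cA_x[p^\infty]$.
\item The Rapoport--Zink uniformization map for the Siegel tower lifts to a map from $\mathcal M^{\mathrm{int}}_{\cG^\circ,b,\mu}$ to the $p$-adic completion of $\sS_{K,\Oo}$, compatibly with the tensors.
\end{enumerate}
For $\cG=\cG^\circ$ these are \cite[Theorem 4.5.2, \S4.7, Theorem 4.10.6]{PR} and \cite[Corollary 6.3]{GLX}. The general case is in \cite[\S4]{DHKZ}.
\end{para}

\begin{cor}\label{criterion}
Suppose that the lattice is adapted.
\begin{enumerate}
\item Two points of $\sS_K(k)$ with the same image in $\sS_{K'}$ and the same crystalline tensors are equal.
\item Let $x\in\sS_K(k)$, and let $\cF\in X_\mu(\overline L)$ be a weakly admissible filtration of $D_x$. There are a point $\tilde y\in\sS_K(\Oo_{\overline L})$, with reduction $y$, and a quasi-isogeny $\cA_y\to\cA_x$ that respects the $\ell$-adic and crystalline tensors and matches $\cF$ with the Hodge filtration of $\cA_{\tilde y}$.
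\end{enumerate}
\end{cor}
\begin{proof}
By \ref{unif}(1), two points as in (1) have lifts with the same image in $\Sh_{K'}$. These lifts coincide by Lemma \ref{noether}. For (2), the filtration $\cF$ is admissible by the theorem of Colmez--Fontaine, so it is the period of a classical point of the local Shimura variety. Apply \ref{unif}(2) to that point.
\end{proof}

\section{Local models and transversal lattices}\label{sec3}

\subsection{Transversality}
\begin{para}\label{locmod}
We often use that a morphism between the generic fibres of smooth affine $W$-schemes extends over $W$ if it preserves $W$-points \cite[1.7.6]{BT}. In particular $\cG$ acts on every \emph{stable lattice}, by which we mean a $\cG(W)$-stable $W$-lattice $\Lambda$ in some $U_L^{\oplus r}$.

Let $M$ be the local model of $(\cG^\circ,\mu)$ over $\Oo$. By \cite{AGLR} and \cite[Corollary 1.4]{GL}, it is a normal flat projective $\cG^\circ$-scheme with generic fibre $X_\mu$ and reduced special fibre, and
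\[M(k)=\bigcup_{w\in\Adm(\mu)}\cG^\circ(W)\,w\,\cG^\circ(W)/\cG^\circ(W).\]
The admissible set $\Adm(\mu)$ is finite and lies in one coset of the affine Weyl group. Local models are functorial, so each stable lattice gives an equivariant map $M\to\Gr(\Lambda)_\Oo$ to a Grassmannian. On $k$-points it is $g\mapsto pg\Lambda/p\Lambda$.

Put $\fg=\Lie\cG_k$. Let $\End_G(\Lambda)$ be the ring of $G$-equivariant $W$-linear endomorphisms of $\Lambda$, and let $\fh\subset\End_k(\Lambda/p\Lambda)$ be its commutant. For $y\in\Gr(\Lambda)(k)$, write $\fg y\subset\fh y$ for the images of $\fg$ and $\fh$ in $T_y\Gr(\Lambda)_k$.
\end{para}

\begin{defn}\label{transversal}
A stable lattice $\Lambda$ is \emph{transversal} if it is adapted and
\begin{enumerate}
\item[(T1)] the closure of $G^{\der}$ in $\GL(\Lambda)$ is smooth;
\item[(T2)] $M\to\Gr(\Lambda)_\Oo$ is a closed embedding;
\item[(T3)] $T_yM_k\cap\fh y=\fg y$ for all $y\in M(k)$.
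\end{enumerate}
A $\Z_p$-lattice is transversal if its base change to $W$ is.
\end{defn}

\begin{para}\label{PY}
A group of Hodge type has no normal subgroup $\mathrm{SO}_{2n+1}$ over $\overline\Q$ \cite[Lemma 4.7]{KM}. By \cite[Corollary 1.3]{PY}, a generically faithful representation of a reductive model of such a group over a discrete valuation ring is therefore a closed embedding.
\end{para}

\begin{lem}\label{summand}
\begin{enumerate}
\item If $\cG$ is reductive, every stable lattice is transversal.
\item If $\Lambda_1$ is transversal and $\Lambda_2$ is stable, then $\Lambda_1\oplus\Lambda_2$ is transversal. The same holds for ``adapted''.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $\cG$ is closed in $\GL(\Lambda)$ by \ref{PY}, and $M$ is a flag scheme of $\cG$. It embeds in $\Gr(\Lambda)$, and $T_yM_k=\fg y$.

In (2), adaptedness and (T2) are clear. The smooth closure of $G^{\der}$ in $\GL(\Lambda_1)$ maps to $\cG$, so it acts on $\Lambda_2$. Taking the graph of this action gives (T1). Elements of $\fh$ commute with the projection onto $\Lambda_1$, so (T3) follows by projecting to $\Lambda_1$.
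\end{proof}

\begin{prop}\label{exists}
For some $r$ there is an adapted $\Z_p$-lattice in $U^{\oplus r}$. Under (a) or (b) it can be chosen transversal, simultaneously for all places of $E$ above $p$.
\end{prop}

The proof occupies the rest of this section. As in \cite{KPZ,KZ}, the lattice comes from a splitting field. For odd unitary groups at $p=2$, which \cite[\S2.1]{KZ} excludes, we must also move the point of the building. Comparisons with equal characteristic of the kind used below appear in \cite{AGLR,FHLR}.

\subsection{Construction of the lattice}
\begin{para}\label{roots}
The group $G_L$ is quasi-split. Choose a maximal split torus whose apartment contains $\bx$, with centralizer $T$ and normalizer $N_T$. Write $G^{\scn}_L=\prod_i\Res_{F_i/L}H_i$ with $H_i$ absolutely almost simple. By the classification of symplectic representations \cite[2.3.7--2.3.8]{De}, $H_i$ is classical and is not a triality form. Its splitting field $F'_i$ thus has degree at most $2$ over $F_i$.

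We drop the index $i$ when we consider one factor. Let $\pi'$ be a uniformizer of $F'$, and write $u\mapsto\bar u$ for conjugation over $F$. We identify $H_{F'}$ with the split form $H_0$ as follows.

(I) If $H$ is not of type ${}^2A_{2n}$, use a Chevalley--Steinberg system \cite[4.1]{BT}. The relative root groups have the form
\begin{equation}\label{typeI}
\{x_\alpha(z):z\in F\}\qquad\text{or}\qquad\{x_\alpha(u)x_{\bar\alpha}(\bar u):u\in F'\}.
\end{equation}

(II) If $H$ is of type ${}^2A_{2n}$, realize it as the special unitary group of the skew-hermitian form on $\bigoplus_{|j|\le n}F'e_j$ whose nonzero values on the basis are
\[\langle e_j,e_{-j}\rangle=\operatorname{sgn}(j)\quad(j\ne0),\qquad\langle e_0,e_0\rangle=\delta:=\pi'-\bar\pi'.\]
The root groups that fix $e_0$ have the second form in \eqref{typeI}, up to a sign. The others consist of the matrices
\begin{equation}\label{typeII}
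1+uE_{0,-j}-\epsilon\delta\bar uE_{j,0}+(z-\epsilon\pi'u\bar u)E_{j,-j},\qquad u\in F',\ z\in F,
\end{equation}
where $j\neq0$ and $\epsilon=\operatorname{sgn}(j)$.
\end{para}

\begin{para}\label{shift}
Let $\tilde F/L$ be a finite Galois extension that splits $G$, with integers $\tilde\Oo$ and uniformizer $\tilde\pi$. Normalize the valuation by $\val(\tilde\pi)=1$, and put $e=\val(p)$. Extend each $L$-embedding $\iota:F_i\to\tilde F$ to $F'_i$. These choices identify $(G,T)_{\tilde F}$ with the base change of a split pair $(G_0,T_0)$ over $W$, with $G_0^{\scn}=\prod_{i,\iota}H_{i,0}$.

The canonical embedding of buildings maps our apartment into $X_*(T_0)_{\mathbb R}$, equivariantly for $N_T(L)$. The adjoint components $\lambda_{i,\iota}$ of a point in the image do not depend on $\iota$. In case (I) they are fixed by the diagram involution. In case (II), written as $(c_j)_{|j|\le n}$, they satisfy the self-duality relations $c_j+c_{-j}-2c_0=\val(\delta)$ for $j\neq0$.

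In every factor of type (II) we translate this embedding by adding $\Delta=\frac12\val(\delta/\pi')\ge0$ to $c_0$. The relations become
\[c_j+c_{-j}-2c_0=\val(\pi').\]
The translation commutes with $N_T(L)$, and it is trivial for odd $p$. Let $\lambda$ be the resulting image of $\bx$. The points of the apartment with the same stabilizer as $\bx$ include a nonempty open subset of a rational affine subspace. After moving $\bx$ among them and enlarging $\tilde F$, we may assume that $\lambda\in X_*(T_0)$.

In \eqref{typeI}, the stabilizer of $\bx$ is given by $\val(z)\ge\langle\alpha,\lambda\rangle$, respectively $\val(u)\ge\langle\alpha,\lambda\rangle$. In \eqref{typeII}, with $m=c_0-c_{-j}$, it is given by
\begin{equation}\label{ineq}
\val(u)\ge m,\qquad\val(z)\ge2m+\val(\pi').
\end{equation}
Indeed, fixing the untranslated point means that the three entries have valuations at least $m-\Delta$, $m+\val(\pi')+\Delta$ and $2m+\val(\pi')$. The valuations of $z$ and $\pi'u\bar u$ are respectively even and odd multiples of $\val(\pi')$. So the third condition is equivalent to \eqref{ineq}, and it implies the first two. For the translated point $\lambda$ the bounds are $m$, $m+\val(\pi')$ and $2m+\val(\pi')$, which are again equivalent to \eqref{ineq}.

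For each relative root group, let $\mathcal U_a$ be the affine space over $W$ attached to the lattice of parameters $z$, $u$ or $(u,z)$ satisfying these inequalities. It is a smooth group scheme, and it is the Bruhat--Tits root group scheme because it has the same $W$-points.

Choose a representation $U_0$ of $G_0$ on a free $W$-module with $U_0\otimes\tilde F\cong U\otimes\tilde F$. For $\lambda'\in X_*(T_0)$ put
\[\Lambda_{\lambda'}=\lambda'(\tilde\pi)(U_0\otimes_W\tilde\Oo)\subset U\otimes_{\Q_p}\tilde F\cong U_L^{\oplus e}.\]
\end{para}

\begin{lem}\label{adapted}
The $W$-lattice $\Lambda_\lambda$ is adapted. Under (a) or (b) it satisfies (T1).
\end{lem}
\begin{proof}
The group $\cG(W)$ is generated by the $\mathcal U_a(W)$ and the stabilizer of $\bx$ in $N_T(L)$, so it preserves $\Lambda_\lambda$. For $n\in N_T(L)$ we have $n\Lambda_\lambda=\Lambda_{n\lambda}$. As $U$ is faithful, this equals $\Lambda_\lambda$ only if $n\bx=\bx$. The decomposition $G(L)=\cG(W)N_T(L)\cG(W)$ now gives adaptedness.

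Let $G_\lambda$ be the conjugate of $G_{0,\tilde\Oo}$ by $\lambda(\tilde\pi)$. By \ref{PY}, $\Res_{\tilde\Oo/W}G_\lambda$ is closed in $\GL(\Lambda_\lambda)$. It suffices to prove smoothness of the closure of $G^{\der}$ inside the open big cell of this group. There the closure is the product of the closures of the root groups and of $T^{\der}=T\cap G^{\der}$.

The closure of a root group is $\mathcal U_a$. To see this, note that $u$ and $z$, or $u$ and $z-\epsilon\pi'u\bar u$, are root coordinates of $G_\lambda$. By \ref{shift}, the lattices of parameters $u$ and $z$ are saturated $W$-submodules of the corresponding fractional ideals of $\tilde F$. Hence $\mathcal U_a$ is embedded as a closed subscheme.

Under (b), the closure of $T^{\der}$ is a split torus. Assume (a). The torus $T^{\scn}$ is induced, and its closure $\mathcal T$ in $\Res_{\tilde\Oo/W}T_0^{\scn}$ is a product of unit groups of the rings $\Oo_{F_i}$ and $\Oo_{F'_i}$. So $\mathcal T$ is smooth. The kernel $C$ of $\Res T_0^{\scn}\to\Res T_0$ is constant of order prime to $p$. The group $C\cap\mathcal T$ is also constant, since the prime-to-$p$ torsion of $\mathcal T$ is \'etale. Thus $\mathcal T/(C\cap\mathcal T)\to\Res T_0$ is a finite monomorphism from a smooth group with generic fibre $T^{\der}$. This proves (T1).
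\end{proof}

\subsection{Passage to equal characteristic}
\begin{para}\label{flat}
Sending $\tilde\pi$ to $s$ identifies $\tilde\Oo/p$ with $k[s]/s^e$, and $\tilde\pi^m\tilde\Oo/p\tilde\pi^m\tilde\Oo$ with $s^mk[[s]]/s^{m+e}k[[s]]$. For $c\in\tilde F$ and $c^\flat\in k((s))$, write $c\sim_mc^\flat$ if both have valuation at least $m$ and their classes correspond. This relation is additive and persists when $m$ is lowered. Under multiplication the indices add.

Consider one factor $H$. If $F'=F$, put $\pi=\pi'$ and $k((t'))=k((t))$ with $t'=t$. Otherwise put $\pi=\pi'\bar\pi'$ and $f=[F:L]$, and write $\pi'+\bar\pi'=\sum_{j=1}^fa_j\pi^j$ with $a_j\in W$. Define a separable quadratic extension $k((t'))/k((t))$ by
\[t'^2-\Big(\sum_{j=1}^fa_jt^j+t^{f+1}\Big)t'+t=0.\]
For each $\iota$ choose a continuous $k$-embedding $\iota^\flat:k((t'))\to k((s))$ such that $\iota(\pi')\sim_{\val(\pi')}\iota^\flat(t')$. In the quadratic case we then also have
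\begin{equation}\label{conj}
\iota(\bar\pi')\sim_{\val(\pi')}\iota^\flat(\bar t').
\end{equation}
Indeed, in $\Oo_{F'}/p=k[t']/t'^{2f}$ both $\bar\pi'/\pi'$ and $\bar t'/t'$ solve the equation $q=-1+\sum_ja_jt'^{2j-1}q^j$, and its solution is unique.

Let $H^\flat$ be the simply connected group over $k((t))$ defined as in \ref{roots}, with $t'$ in place of $\pi'$. Put $G^\flat=\prod_iH_i^\flat$. The $\iota^\flat$ define a homomorphism of loop groups over $k$,
\[\jmath:LG^\flat\longrightarrow LG^{\scn}_{0,k}\longrightarrow L\GL(U_{0,k}),\]
where the last two are taken in the variable $s$. The discussion in \ref{shift} applies to $G^\flat$. So each $\lambda'\in N_T(L)\lambda$ defines a parahoric group scheme $\cG^\flat_{\lambda'}$, whose root groups are given by the same inequalities. Write $\fg^\flat_{\lambda'}\subset\fg^\flat$ for the Lie algebras of $\cG^\flat_{\lambda'}$ and $G^\flat$. Put
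\[\Lambda^\flat_{\lambda'}=\lambda'(s)U_{0,k}[[s]],\qquad\fe_{\lambda'}=\End_{k[[s]]}(\Lambda^\flat_{\lambda'}).\]
Using $\lambda(\tilde\pi)$ and $\lambda(s)$, we identify $\bar\Lambda:=\Lambda_\lambda/p$ with $\Lambda_\lambda^\flat/s^e$.
\end{para}

\begin{lem}\label{match}
\begin{enumerate}
\item The root groups of $\cG$ and of $\cG^\flat_\lambda$ have the same images in $\GL(\bar\Lambda)$, both on points and on Lie algebras.
\item The affine Weyl groups of $G^{\scn}_L$ and $G^\flat$ act on $X_*(T_0)$ through the same group of transformations.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q$ be a power series over $W$. Associate $t'^mq(t')$ with the parameter $u=\pi'^mq(\pi')$, and $t^mq(t)$ with $z=\pi^mq(\pi)$. By \eqref{conj}, corresponding entries in \eqref{typeI} are related by $\sim_{\langle\alpha,\lambda\rangle}$. Likewise the three entries in \eqref{typeII} are related with indices $m$, $m+\val(\pi')$ and $2m+\val(\pi')$. These are exactly the conditions for two root elements to have the same reduction in $G_0(k[s]/s^e)$. So both actions are given by one morphism from the affine space $\mathcal U_{a,k}$ of truncated parameters, which proves (1).

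Both affine Weyl groups are generated by the relative Weyl group and by translations. The relative Weyl group has representatives in $H_0(\Z)$ in cases (I) and (II). The translations depend only on the valuations of $F_i^\times$ and $F_i'^\times$, which are the same on the two sides. This proves (2).
\end{proof}

\begin{para}\label{fsplit}
In a partial affine flag variety of a simply connected group over $k((t))$, Schubert varieties are normal and compatibly Frobenius split. See \cite[Theorems 4.1 and 4.23]{FHLR}, which builds on work of Faltings and Pappas--Rapoport, and \cite[Theorem 1.1 and \S2.2]{Lo} for the remaining case of odd unitary groups at $p=2$. A finite reduced union of Schubert varieties is therefore weakly normal \cite[1.2.5]{BK}. This means that every finite birational bijection onto it from a reduced scheme is an isomorphism.
\end{para}

\begin{proof}[Proof of Proposition \ref{exists}]
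Assume (a) or (b). We first show that $\Lambda_\lambda$ satisfies (T2) and (T3). Let $M^-$ be the reduced image of $M_k$ in $\Gr(\bar\Lambda)$. It lies in the closed subscheme of $s$-stable subspaces. We identify that subscheme with the scheme of lattices between $\Lambda^\flat_\lambda$ and $s^{-e}\Lambda_\lambda^\flat$ in the affine Grassmannian $\Gr^{\mathrm{aff}}$ of $\GL(U_{0,k})$. The point $w\in\Adm(\mu)$ corresponds to $\Lambda^\flat_{w\lambda}$.

\emph{Step 1: points.} By Lemma \ref{match}(2), the $w\lambda$ lie in one orbit of the affine Weyl group of $G^\flat$. They are thus points of a single flag variety $\mathrm{Fl}=LG^\flat/L^+\cG^\flat_{w\lambda}$. The map $\mathrm{Fl}\to\Gr^{\mathrm{aff}}$ induced by $\jmath$ is injective on points, by the first paragraph of the proof of Lemma \ref{adapted}.

A parahoric subgroup is generated by its root groups and a bounded subgroup of the torus, and the latter fixes every $w\lambda$. By Lemma \ref{match}(1), $M^-$ is therefore the union of the $L^+\cG_\lambda^\flat$-orbits of the $\Lambda^\flat_{w\lambda}$. Its reduced preimage $M^\flat\subset\mathrm{Fl}$ is a finite union of Schubert varieties, and $M^\flat\to M^-$ is a proper bijection.

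\emph{Step 2: tangent vectors.} By equivariance it suffices to work at $\lambda'=w\lambda$, with image $y\in M^-$. The tangent map is the restriction of
\[d\jmath:\fg^\flat/\fg^\flat_{\lambda'}\longrightarrow\End(U_{0,k})((s))/\fe_{\lambda'}.\]
By \ref{PY}, the kernel $\mathfrak z$ of $\Lie G^{\scn}_{0,k}\to\End(U_{0,k})$ is the Lie algebra of $\ker(G_{0,k}^{\scn}\to G_{0,k})$. It lies in the Lie algebra of the torus. Now let $Y\in\fg^\flat$ and $\lambda''\in N_T(L)\lambda$. The coordinates on the root groups and on the induced torus give the following.
\begin{quote}
$(*)$ If $d\jmath(Y)\in\fe_{\lambda''}$, then the root components of $Y$ lie in $\fg^\flat_{\lambda''}$, and the polar part in $s$ of its torus component has coefficients in $\mathfrak z$. If this polar part vanishes, then $Y\in\fg^\flat_{\lambda''}$.
\end{quote}
Under (a) we have $\mathfrak z=0$, so the tangent map is injective.

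Under (b), $\mathfrak z$ is supported on the factors $H_i$ whose centre has order divisible by $p$. On such a factor the facet of $\bx$ has a special vertex $\mathbf v$. For $p=2$ this is assumed, and for odd $p$ the factor is split of type $A$. As $\mu$ is minuscule, $M^\flat$ projects into a single $L^+H_{i,\mathbf v}^\flat$-orbit in the affine Grassmannian of $H_i^\flat$ through $w\mathbf v$. The tangent space of this orbit at $w\mathbf v$ is spanned by root vectors. So if $Y$ is tangent to $M^\flat$, its torus component has no polar part on $H_i$. By $(*)$ the tangent map of $M^\flat$ is again injective.

In both cases $M^\flat\cong M^-$. Next we show that
\begin{equation}\label{trans}
T_yM^-\cap\fe_\lambda y=\fg y.
\end{equation}
Let $Y\in\fg^\flat$ represent a vector on the left, so that $d\jmath(Y)\in\fe_\lambda+\fe_{\lambda'}$. Write $Y=Y_++Y_-$, where $Y_+$ is the sum of the root components on which $\lambda'-\lambda$ is positive. The lattices $\fe_\lambda$ and $\fe_{\lambda'}$ are graded by the weights of $\lambda'-\lambda$. We have $\fe_{\lambda'}\subset\fe_\lambda$ in positive weights, and the reverse inclusion in the other weights. Hence $d\jmath(Y_+)\in\fe_\lambda$ and $d\jmath(Y_-)\in\fe_{\lambda'}$. The vector is thus represented by $Y_+$, whose components lie in $\fg^\flat_\lambda$ by $(*)$. By Lemma \ref{match}(1) it belongs to $\fg y$. The other inclusion in \eqref{trans} is clear.

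\emph{Step 3: comparison with $M$.} The set $M(k)$ lies in one fibre of the Kottwitz homomorphism, whose kernel meets $\cG(W)$ in $\cG^\circ(W)$. Since $\Lambda_\lambda$ is adapted, $M_k\to M^-$ is a finite bijection.

The orbit of $y$ under $\Aut_{k[s]}(\bar\Lambda)$ has tangent space $\fe_\lambda y$, because its stabilizer is the unit group of an algebra and so is smooth. By \eqref{trans}, the $\cG^\circ_k$-orbit of $y$ has tangent space $\fg y$. Each of the finitely many orbits in $M_k$ therefore maps isomorphically onto its image, and $M_k\to M^-$ is birational. It is an isomorphism by \ref{fsplit}.

Since $M$ is proper, (T2) follows by Nakayama's lemma. Multiplication by $\tilde\pi$ belongs to $\End_G(\Lambda_\lambda)$, so $\fh y\subset\fe_\lambda y$. Thus (T3) follows from \eqref{trans}.

\emph{Step 4: descent.} In all cases the lattice $\Lambda_\lambda\subset U_L^{\oplus e}$ is defined over the integers of a finite unramified extension of $\Q_p$. Restrict scalars to $\Z_p$. Over $W$ the resulting lattice is a direct sum of Frobenius conjugates of $\Lambda_\lambda$, each of which is stable. Lemmas \ref{adapted} and \ref{summand}(2) finish the proof, as the construction of the lattice did not involve $\mu$.
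\end{proof}

\section{Deformation theory}\label{sec4}

In this section $\Lambda=V_{\Z_p}^\vee\subset U$ is assumed to be transversal.

\subsection{Dieudonn\'e displays}
\begin{para}\label{displays}
Let $R$ be a complete Noetherian local $W$-algebra with residue field $k$. The Zink ring is the local ring $\WW(R)=W\oplus\widehat W(\fm_R)\subset W(R)$, where $\widehat W(\fm_R)$ consists of the Witt vectors whose components lie in $\fm_R$ and tend to $0$. Let $\mathbb I$ be the kernel of $\WW(R)\to R$. There is a $\varphi$-linear map $\varphi_1:\mathbb I\to\WW(R)$ with $\varphi=\theta\varphi_1$, where $\theta=p$ for odd $p$ and $\theta=2-[4]$ for $p=2$. The element $\theta$ divides $p^2$. If $pR=0$, then $\varphi_1$ is the inverse of the Verschiebung.

A Dieudonn\'e display consists of a finite free $\WW(R)$-module $P$, the preimage $P_1\subset P$ of a direct summand of $P/\mathbb IP$, and $\varphi$-linear maps $\Phi:P\to P$ and $\Phi_1:P_1\to P$. One requires that $\Phi_1(P_1)$ generate $P$ and that $\Phi_1(am)=\varphi_1(a)\Phi(m)$ for $a\in\mathbb I$. The direct summand is called the Hodge filtration. We use the following results, which hold for all $p$.

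(D1) Dieudonn\'e displays over $R$ are anti-equivalent to $p$-divisible groups over $R$, compatibly with base change. There is a divided power thickening $\WW^+(R)\subset W(R)$ of $R$, with $p\WW^+(R)\subset\WW(R)\subset\WW^+(R)$, on which the Dieudonn\'e crystal has value $P\otimes\WW^+(R)$, compatibly with Frobenius and Hodge filtrations \cite{Zi,Lau}.

(D2) Let $F/\breve E$ be finite, with uniformizer $\varpi$ and Eisenstein polynomial $\cE\in\fS=W[[u]]$. There is a tensor functor $\mathfrak M$ from lattices in crystalline representations of $\mathrm{Gal}(\overline L/F)$ to Breuil--Kisin modules, which is exact over the punctured spectrum of $\fS$. Let $\mathscr G$ be a $p$-divisible group over $\Oo_F$, and put $\mathfrak M=\mathfrak M((T_p\mathscr G)^\vee)$. The display of $\mathscr G$ is the base change of $\varphi^*\mathfrak M$ along $u\mapsto[\varpi]$. Its Hodge filtration is induced by the preimage of $\cE\mathfrak M$ under $\varphi^*\mathfrak M\to\mathfrak M$. These identifications are compatible with the crystalline and de Rham comparison isomorphisms. See \cite[Theorem 3.3.2]{KP}, and for $p=2$ see \cite[Theorem 2.12]{KM} together with \cite{Lau,Lau2}.
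\end{para}

By a \emph{point} of an $\Oo$-algebra $R$ we mean a local $\Oo$-homomorphism $z:R\to\Oo_F$ with $F/\breve E$ finite.

\begin{lem}\label{pointwise}
Let $R$ be normal and flat over $\Oo$. An element $c\in\WW(R)[1/p]$ lies in $\WW(R)$ if $z(c)\in\WW(\Oo_F)$ for every point $z$.
\end{lem}
\begin{proof}
View $c$ in $W(R[1/p])$. Its components $c_i$ are integral at every point, so they lie in $R$ by \cite[7.3.6]{dJ}. After subtracting an element of $W$, they lie in $\fm_R$. The kernels of the points have intersection zero. By Chevalley's lemma, for each $n$ some finite intersection $\mathfrak a$ of these kernels lies in $\fm_R^n$. The ring $R/\mathfrak a$ is a $W$-submodule of a finite product of rings $\Oo_F$, in which $c_i\to0$. Hence $c_i\in\fm_R^n$ for large $i$.
\end{proof}

\begin{para}\label{Gdisp}
Let $R$ be flat over $\Oo$. View $\cF\in M(R)$ as a direct summand of $\Lambda\otimes R$. Put $P=\Lambda\otimes_{\Z_p}\WW(R)$, with Frobenius $\varphi=1\otimes\varphi$, and let $P_1$ be the preimage of $\cF$. Let $Q(\cF)\subset P[1/p]$ be the $\WW(R)$-span of $\theta^{-1}\varphi(P_1)$. If $P=P'\oplus P''$ with $P'$ lifting $\cF$, then
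\[Q(\cF)=\theta^{-1}\varphi^*P'\oplus\varphi^*P''.\]
So $Q(\cF)$ is free, contains $P$, and commutes with base change.

A \emph{$G$-display} is a pair $(\cF,b)$ with $b\in G(\WW(R)[1/p])$ and $bQ(\cF)=P$. It defines a Dieudonn\'e display, with $\Phi=b\varphi$ and $\Phi_1=\theta^{-1}b\varphi$. Write $b_0\in G(L)$ for the image of $b$.
\end{para}

\begin{lem}\label{dwork}
Let $(\cF,b)$ be a $G$-display over $\Oo_F$. The filtration that its $p$-divisible group defines on the isocrystal $(U_L,b_0\sigma)$ lies in $X_\mu(F)$.
\end{lem}
\begin{proof}
We use Dwork's trick. Over $\Oo_F/p$, the identity of the special fibre lifts to a quasi-isogeny with the constant $p$-divisible group. By (D1) this gives $\beta\in\GL(U)(\WW(\Oo_F)[1/p])$ with $\beta b_0=b\varphi(\beta)$ and with image $1$ over $L$. Let $w_n$ be the ghost components. The filtration in question is $w_0(\beta)^{-1}\cF$.

Put $B_n=w_0(b)\cdots w_{n-1}(b)$ and $C_n=b_0\cdots\sigma^{n-1}(b_0)$. Then $w_0(\beta)=B_nw_n(\beta)C_n^{-1}$, and the matrices $B_n$ and $p^nC_n^{-1}$ are integral. For $c\in\widehat W(\fm_F)$ we have
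\[p^{-n}w_n(c)=\sum_{j\le n}p^{-j}c_{n-j}^{p^j}\longrightarrow0.\]
Hence $p^{-n}(w_n(\beta)-1)\to0$, and $w_0(\beta)=\lim B_nC_n^{-1}$ lies in $G(F)$.
\end{proof}

\subsection{A display over the local model}
\begin{para}\label{base}
In the notation of (D2), let $\kappa:\fS\to\WW(\Oo_F)$ be the map $u\mapsto[\varpi]$ followed by $\varphi$. Then $\kappa(\cE)$ is $\theta$ times a unit. For $\cF\in M(\Oo_F)$, let $\mathfrak Q(\cF)$ be $\cE^{-1}$ times the preimage of $\cF$ in $\Lambda_\fS$. It is free, and its base change along $\kappa$ is $Q(\cF)$. We shall use twice the theorem of Ansch\"utz \cite{An} that torsors under parahoric group schemes are trivial over the punctured spectrum of $\fS$.

Fix $x\in\sS_K(k)$ and a lift $\tilde x\in\sS_K(\Oo_F)$. The Galois group of $F$ acts on $H^1_{\text{\'et}}(\cA_{\tilde x,\overline L},\Z_p)\cong\Lambda$ through $\cG(\Z_p)$. After enlarging $F$, it acts through $\cG^\circ(\Z_p)$. Applying $\mathfrak M$ to all representations of $\cG^\circ$ gives a $\cG^\circ$-torsor on the punctured spectrum, which we trivialize. The Breuil--Kisin module of $\tilde x$ becomes $\Lambda_\fS$ with its standard tensors, and its Frobenius becomes $\gamma^{-1}\varphi$ with $\gamma\in\cG(\fS[1/\cE])$.

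By (D2), $\cA_{\tilde x}[p^\infty]$ is given by the $G$-display $(\tilde\cF,\tilde b)$, where
\[\tilde\cF\in X_\mu(F)=M(\Oo_F),\qquad\mathfrak Q(\tilde\cF)=\gamma\Lambda_\fS,\qquad\tilde b=\kappa(\gamma)^{-1}.\]
The resulting identification $D_x=U_L$ respects the tensors. Let $y\in M(k)$ be the reduction of $\tilde\cF$. Put $R=\widehat\Oo_{M,y}$, a normal domain of dimension $d+1$. Let $\cF\in M(R)$ be the tautological point, and let $\tilde z$ be the point of $R$ given by $\tilde\cF$.
\end{para}

\begin{prop}\label{family}
There is a $G$-display $(\cF,b)$ over $R$ such that $\tilde b=g\cdot\tilde z(b)$ for some $g$ in the kernel of $\cG(\WW(\Oo_F))\to\cG(W)$.
\end{prop}
\begin{proof}
\emph{Step 1: a single point.} Since $G_L$ is quasi-split, we may take $\mu\in X_*(T)$ defined over $\breve E$. Its norm extends to a homomorphism $\rho:\Res_{\Oo/W}\mathbb G_m\to\cG_W$. Let $\pi_0$ be a uniformizer of $\Oo$, with Eisenstein polynomial $\cE_0$.

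Let $z$ be any point of $R$, and use the notation $F,\fS,\cE,\kappa$ for its field. Choose a lift $a\in u\fS$ of $\pi_0$. The norm $\cE_0(a)$ of $a-\pi_0\in\fS\otimes_W\Oo$ is divisible by $\cE$ and has constant term $\cE_0(0)$, so it is $\cE$ times a unit. Thus $t_z=\rho(a-\pi_0)$ lies in $\cG(\fS[1/\cE])$.

Let $\widehat\fS\cong F[[\cE]]$ be the $\cE$-adic completion of $\fS[1/p]$. In $\widehat\fS\otimes_L\breve E$, the element $a-\pi_0$ is a uniformizer in the factor given by $\breve E\subset F$, and a unit in the others. Hence $t_z\in\mu(\cE)T(\widehat\fS)$. As $G^{\scn}(F)$ acts transitively on $X_\mu(F)$, the lattice $\mathfrak Q(z(\cF))\otimes\widehat\fS$ has the form $t_zh'\Lambda_{\widehat\fS}$ with $h'\in G^{\scn}(\widehat\fS[1/\cE])$.

Let $\cG^{\scn}$ be the parahoric model of $G^{\scn}$ at $\bx$. Gluing trivial torsors by $h'$ gives a $\cG^{\scn}$-torsor on the punctured spectrum. It is trivial, so we can replace $h'$ by an element $h_z\in\cG^{\scn}(\fS[1/\cE])$. Then
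\begin{equation}\label{hz}
\mathfrak Q(z(\cF))=t_zh_z\Lambda_\fS,
\end{equation}
because these free modules agree at every prime of height one.

\emph{Step 2: removing the abelian part.} In this step we regard the Zink rings as $W$-algebras through $\sigma$. Put
\[t_0=\rho\big(\varphi([\pi_0])\otimes1-1\otimes\pi_0\big)\in G(\WW(\Oo)[1/p]).\]
In $\WW(\Oo_F)\otimes_W\Oo$, the elements $\varphi([\pi_0])\otimes1-1\otimes\pi_0$ and $\kappa(a)\otimes1-1\otimes\pi_0$ both divide $\theta$. Their difference lies in $\varphi(\mathbb I)$, so it is divisible by $\theta$. They therefore differ by a unit. Hence $\kappa(t_z)=t_0\varepsilon_z$ with $\varepsilon_z\in\cG(\WW(\Oo_F))$. By \eqref{hz},
\begin{equation}\label{dz}
Q(z(\cF))=t_0d_zP,\qquad d_z=\varepsilon_z\kappa(h_z)\varepsilon_z^{-1}\in G^{\der}(\WW(\Oo_F)[1/p]).
\end{equation}

\emph{Step 3: gluing.} Let $\mathcal D$ be the closure of $G^{\der}$ in $\GL(\Lambda)$. It is smooth by (T1), and it maps to $\cG$. It is the stabilizer of finitely many tensors \cite[1.3.2]{Ki}. So the quotient $\mathcal Y=\GL(\Lambda)/\mathcal D$ admits a monomorphism of finite type to an affine space, and it is a quasi-affine scheme.

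Write $Q(\cF)=qP$ with $q\in\GL(\Lambda)(\WW(R)[1/p])$, and let $\eta$ be the image of $q^{-1}t_0$ in $\mathcal Y(\WW(R)[1/p])$. By \eqref{dz}, $z(\eta)\in\mathcal Y(\WW(\Oo_F))$ for every $z$. By Lemma \ref{pointwise}, $\eta$ extends to a $\WW(R)$-point of $\Spec\Gamma(\mathcal Y,\Oo_{\mathcal Y})$. Evaluation at one $z$ shows that the closed point maps into the open subscheme $\mathcal Y$. Hence $\eta\in\mathcal Y(\WW(R))$.

The map $\GL(\Lambda)\to\mathcal Y$ is smooth and surjective. So $\eta$ lifts over $W$, and then compatibly over all $\WW(R/\fm_R^n)$. It follows that $Q(\cF)=t_0d'P$ for some $d'\in G^{\der}(\WW(R)[1/p])$. Put $b=(t_0d')^{-1}$.

\emph{Step 4: the point $\tilde z$.} The element $d_{\tilde z}^{-1}\tilde z(d')$ of $G^{\der}$ preserves $P$, so it lies in $\mathcal D(\WW(\Oo_F))$. Therefore $\tilde z(b)^{-1}\in\kappa(t_{\tilde z}h_{\tilde z})\cG(\WW(\Oo_F))$. By \eqref{hz}, the element $\gamma^{-1}t_{\tilde z}h_{\tilde z}\in\cG(\fS[1/\cE])$ preserves $\Lambda_\fS$. As $p$ is invertible in $\fS_{(\cE)}$, it lies in $\cG(\fS_{(\cE)})$, and hence in $\cG(\fS)$. Thus $\tilde b\in\cG(\WW(\Oo_F))\,\tilde z(b)$. Multiplying $b$ on the left by a suitable element of $\cG(W)$ completes the proof.
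\end{proof}

\subsection{Unramifiedness}
\begin{theorem}\label{unram}
If $V_{\Z_p}^\vee$ is transversal, then $\sS_K\to\sS_{K'}$ is unramified at every $x\in\sS_K(k)$.
\end{theorem}
\begin{proof}
Let $B$ be the universal deformation ring of $\cA_x[p^\infty]$ over $\Oo$. Let $A$ be the completed local ring of $\sS_{K,\Oo}$ at $x$, a normal domain of dimension $d+1$. By Serre--Tate theory and Lemma \ref{noether}, $B\to A$ is finite, and it is surjective after inverting $p$. Let $A^-$ be its image. We must show that $A^-=A$.

Choose \'etale coordinates $\xi_1,\dots,\xi_n$ on $\cG$ that vanish along the identity. For any complete local ring $S$ as in \ref{displays}, they identify the kernel of $\cG(\WW(S))\to\cG(W)$ with $\widehat W(\fm_S)^n$. Put $R'=R[[\tau_1,\dots,\tau_n]]$, and let $g'\in\cG(\WW(R'))$ have coordinates $[\tau_j]$. With $b$ as in Proposition \ref{family}, the $G$-display $(\cF,g'b)$ defines a deformation of $\cA_x[p^\infty]$. This gives a morphism $\chi:\Spf R'\to\Spf B$.

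\emph{Step 1: $\chi$ factors through $\Spf A^-$.} The period map from $(\Spf B)^{\rig}$ to $\Gr(D_x)$ is \'etale \cite[5.17]{RZ}. The preimage $Z$ of $X_\mu$ is therefore smooth of pure dimension $d$. The closed subspace $(\Spf A^-)^{\rig}$ lies in $Z$ and has pure dimension $d$, so it is a union of connected components of $Z$. The space $(\Spf R')^{\rig}$ is connected \cite[7.3.5]{dJ}, and it maps into $Z$ by Lemma \ref{dwork}. It remains to connect its image to $\tilde x$ inside $Z$.

Let $g$ be as in Proposition \ref{family}. Multiply every Witt component of every coordinate of $g$ by $\tau/\varpi$. This gives an element $g_\tau\in\cG(\WW(\Oo_F[[\tau]]))$. By Lemma \ref{dwork}, the $G$-display $(\tilde\cF,g_\tau\tilde z(b))$ maps the open unit disc into $Z$. The point $\tau=0$ maps into the image of $\chi$, and the point $\tau=\varpi$ maps to $\tilde x$. So the kernel of $B\to A^-$ vanishes at every point of $R'$, and hence in $R'$.

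\emph{Step 2: the differential.} The tangent space of $R'\otimes_\Oo k$ is $T_yM_k\oplus\fg$. Suppose that $d\chi(v,Y)=0$. We claim that
\begin{equation}\label{kernel}
v\in\fg y,\qquad\text{and}\qquad v=0\ \Longrightarrow\ Yy=0.
\end{equation}
We have $\WW(k[\epsilon])=W\oplus J$ with $J=\bigoplus_{i\ge0}V^i[k\epsilon]$, where $V$ is the Verschiebung. Here $J^2=0$ and $\varphi(J)=0$, and $\varphi_1$ lowers the index $i$ by one. By assumption there is an isomorphism $1+\Gamma$ from the constant display to the display at $(v,Y)$. Write $\Gamma=\sum_i\Gamma_i$ according to the decomposition of $J$.

The ring $\End_G(\Lambda)$ acts on $(\cF,g'b)$, and therefore on both displays. By the rigidity of homomorphisms of $p$-divisible groups, it commutes with $1+\Gamma$. So $\Gamma_0$ comes from an element of $\fh$. Since $1+\Gamma$ respects the Hodge filtrations, this element moves $y$ in the direction $v$. Thus $v\in\fh y$, and $v\in\fg y$ by (T3).

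Now let $v=0$. The second display is obtained from the constant one by multiplying $\Phi$ and $\Phi_1$ by $1+[\epsilon]Y$. Choose a decomposition $\Lambda_W=P'\oplus P''$ with $P'$ lifting $y$. Compatibility of $1+\Gamma$ with $\Phi$ and $\Phi_1$ gives
\[(\Gamma-[\epsilon]Y)\Phi(m'')=0,\qquad(\Gamma-[\epsilon]Y)\Phi_1(m')=\Phi_1(\Gamma m')\]
for $m'\in P'$ and $m''\in P''$. The $i$-th component of $\Phi_1(\Gamma m')$ vanishes if $\Gamma_{i+1}=0$. The elements $\Phi(m'')$ and $\Phi_1(m')$ generate $\Lambda_W$, and $\Gamma_i=0$ for large $i$. Descending induction on $i$ now gives $\Gamma=[\epsilon]Y$. Hence $Yy=v=0$, which proves \eqref{kernel}.

\emph{Step 3: a slice.} Choose a linear map $\zeta:T_yM_k\to\fg$ with $\zeta(v)y=v$ for $v\in\fg y$. For $c\in k$ consider the linear map
\[v\longmapsto d\chi(v,c\zeta(v))=d\chi(v,0)+c\,d\chi(0,\zeta(v)).\]
By \eqref{kernel}, its kernel lies in $\fg y$, and $v\mapsto d\chi(0,\zeta(v))$ is injective on $\fg y$. The map is therefore injective for all but finitely many $c$. Fix such a $c$, and choose a section $\Spf R\to\Spf R'$ with differential $v\mapsto(v,c\zeta(v))$.

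The composite $B\to R$ is surjective, and by Step 1 it factors through $A^-$. Both $A^-$ and $R$ are domains of dimension $d+1$, so $A^-\cong R$ is normal. As $A$ is finite and birational over $A^-$, we conclude that $A=A^-$.
\end{proof}

\section{Proof of the main theorems}\label{sec5}

\subsection{CM lifting after Weil restriction}
\begin{para}\label{torus}
Let $x\in\sS_K(k)$, and from now on let $T$ be a maximal torus of $I_x$ over $\Q$. By Theorem \ref{tate}, it gives a maximal torus of $G$ in each realization of $\cA_x$. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_\ell$. Through the crystalline and $\ell$-adic tensors, a cocharacter $\omega$ of $T_{\overline\Q}$ determines conjugacy classes $c_{\cris,x}(\omega)$ and $c_{\ell,x}(\omega)$ of cocharacters of $G_{\overline\Q}$.

Let $\Omega_x\subset X_*(T)$ be the Weyl orbit on which $c_{\cris,x}$ takes the value $\{\mu^{-1}\}$. Since $T(\Q_p)$ commutes with Frobenius, $c_{\cris,x}$ is equivariant for the Galois group of $\Q_p$. For the same reason the Newton cocharacter $\nu_b$ is a Galois-invariant element of $X_*(T)_\Q$.
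\end{para}

\begin{lem}\label{average}
For every sufficiently large finite Galois extension $F_p/\Q_p$, with group $\Gamma$, there are elements $\omega_\gamma\in\Omega_x$, for $\gamma\in\Gamma$, such that
\[\sum_{\gamma\in\Gamma}\gamma^{-1}\omega_\gamma=|\Gamma|\,\nu_b.\]
\end{lem}
\begin{proof}
Let $F_0/\Q_p$ be a Galois splitting field of $T$, with group $\Gamma_0$. Let $\bar\mu$ be the average of the dominant elements of the orbits $\gamma^{-1}\Omega_x$, for $\gamma\in\Gamma_0$. Since $[b]\in B(G,\mu^{-1})$, the element $\nu_b$ lies in the convex hull of the Weyl orbit of $\bar\mu$. So it is the average of $m$ Weyl conjugates of $\bar\mu$, with repetitions allowed, for some $m$. Each such conjugate has the form $|\Gamma_0|^{-1}\sum_{\gamma\in\Gamma_0}\gamma^{-1}\omega'_\gamma$ with $\omega'_\gamma\in\Omega_x$. If $F_p\supset F_0$ and $m$ divides $[F_p:F_0]$, distribute these $m$ families equally along the fibres of $\Gamma\to\Gamma_0$.
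\end{proof}

\begin{para}\label{weil}
Choose a totally real field $F$ with $F\otimes\Q_p=F_p$, and put
\[G_1=G\cdot\Res_{F/\Q}G^{\der}_F\subset\Res_{F/\Q}G_F.\]
Let $X_1$ be the $G_1(\mathbb R)$-conjugacy class containing $X$. Then $(G_1,X_1)$ is of Hodge type, through the trace form on $V_1=(V\otimes F)^{\oplus r}$. By Proposition \ref{exists} and Zarhin's trick (recalled in \ref{zarhin}), we can choose $r$ so that $V_1$ has an adapted self-dual lattice for some point of the building of $G_1$.

Lift $x$ to an $\overline L$-point at infinite level, and map it to the Shimura variety of $G_1$. The image has good reduction. Its specialization $x_1$ has abelian variety $\cA_1=(\cA_x\otimes F)^r$, up to isogeny. Every $G_1$-invariant tensor is $G$-invariant, so in each realization the tensors of $x_1$ are determined by those of $x$.

Over $\overline L$, the isocrystal of $\cA_1$ is $\bigoplus_{\gamma\in\Gamma}(D_x\otimes\overline L)^r$. Given $\omega=(\omega_\gamma)$ as in Lemma \ref{average}, let $\cF_\omega$ be the sum of the weight $1$ spaces of the $\omega_\gamma$. It lies in the flag variety of $(G_1,X_1)$, because each $\omega_\gamma$ is conjugate to $\mu^{-1}$ under $G^{\der}$.
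\end{para}

\begin{lem}\label{lift}
The filtration $\cF_\omega$ is weakly admissible. Moreover $c_{\cris,x}=c_{\ell,x}$.
\end{lem}
\begin{proof}
The torus $T_1=\Res_{F_p/\Q_p}T_{F_p}$ acts on the filtered isocrystal and preserves its Harder--Narasimhan filtration. So it suffices to show that the Hodge and Newton numbers agree on every $T_1$-stable subisocrystal. The weights of $T_1$ are pairs $(\chi,\gamma)$ with $\chi\in X^*(T)$ and $\gamma\in\Gamma$. In a subisocrystal their multiplicities are constant on each Galois orbit $\{(\gamma\chi,\gamma):\gamma\in\Gamma\}$. One copy of this orbit contributes
\[\sum_\gamma\langle\gamma\chi,\omega_\gamma\rangle=|\Gamma|\langle\chi,\nu_b\rangle\]
to the Hodge number, and the same amount to the Newton number. This proves the first assertion.

Apply Corollary \ref{criterion}(2) to $x_1$ and $\cF_\omega$, and let $\tilde y$ be the resulting point. A quasi-isogeny of special fibres lifts if it respects the Hodge filtrations \cite[Theorem 3.15]{BO}. So $T$ acts on $\cA_{\tilde y}$ up to isogeny. It fixes the $\ell$-adic tensors, and hence the Betti tensors for an embedding $\overline L\hookrightarrow\mathbb C$ over $\overline\Q$.

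The comparison isomorphisms are $T$-equivariant and respect the tensors. A cocharacter of $T$ therefore has the same $G_1$-conjugacy class in the crystalline and $\ell$-adic realizations. Over $\overline\Q$ the inclusion $G\subset G_1$ has a retraction, given by any embedding of $F$. So the $G$-conjugacy classes agree as well.
\end{proof}

\subsection{Finishing up the proof}
\begin{proof}[Proof of Proposition \ref{key}]
By Theorem \ref{tate} we have $I_x=I_{x'}$, so we may use the same torus $T$ for both points. By hypothesis $c_{\ell,x}=c_{\ell,x'}$. Lemma \ref{lift}, applied to each point, then gives $\Omega_x=\Omega_{x'}$. We can therefore make the same choice of $F$ and $\omega$ for $x$ and $x'$. The rest is Xu's argument, applied to $G_1$.

Let $\tilde y$ and $\tilde y'$ be the points obtained from $x_1$ and $x'_1$ with the common filtration $\cF_\omega$. The identity of $\cA_1$ lifts to a quasi-isogeny $\cA_{\tilde y}\to\cA_{\tilde y'}$. This respects the $\ell$-adic tensors. It therefore respects the Betti tensors, the $p$-adic \'etale tensors, and finally the crystalline tensors. So $x_1$ and $x'_1$ define the same crystalline tensors on $\cA_1$.

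Let $\beta,\beta':U_L\to D_x$ be tensor-preserving isomorphisms for $x$ and $x'$. We have shown that $\beta^{-1}\beta'$, acting diagonally on $(V_1^\vee)_L$, belongs to $G_1(L)$. Hence it belongs to $G(L)$, and $s_{\alpha,\cris,x}=s_{\alpha,\cris,x'}$.
\end{proof}

\begin{cor}\label{final}
In the setting of \ref{setup}, let $K'$ be as in Lemma \ref{noether}. If the lattice is adapted at every $p\in\Pi$, then $\sS_K\to\sS_{K'}$ is universally injective. If its dual is transversal at every place above $\Pi$, then this map is a closed embedding.
\end{cor}
\begin{proof}
On the generic fibre the map is a closed embedding. Let $x,x'\in\sS_K(k)$ have the same image. Their $\ell$-adic tensors agree for $\ell\notin\Pi$, by Lemma \ref{noether}. Their crystalline tensors then agree by Proposition \ref{key}, so $x=x'$ by Corollary \ref{criterion}(1). The map is thus universally injective on every fibre. In the transversal case it is also unramified, by Theorem \ref{unram}. Since it is finite, it is a closed embedding.
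\end{proof}

\begin{para}\label{zarhin}
We recall Zarhin's trick. Let $V_\Z\subset V$ be a lattice on which $\psi$ is integral, and let $V_\Z^\perp\subset V$ be its dual for $\psi$. Then $(V_\Z\oplus V_\Z^\perp)^4$ is $G$-equivariantly isomorphic to a self-dual lattice in $(V,\psi)^{\oplus8}$. If $V_\Z\otimes W$ is stable under $\cG(W)$, so is $V_\Z^\perp\otimes W$, because the similitude character takes unit values on $\cG(W)$.
\end{para}

\begin{proof}[Proof of Theorems \ref{main}, \ref{homeo} and \ref{global}]
Theorem \ref{homeo} follows from Corollary \ref{final} with $\Pi=\{p\}$, as $\nu$ is finite and surjective.

For the other two theorems, start with any $\Z$-lattice in $V$. For all but finitely many $p\in\Pi$, the closure of $G$ in its automorphism group is reductive over $\Z_p$ and has $K_p$ as its group of $\Z_p$-points. At these primes the dual lattice is transversal by Lemma \ref{summand}(1). At each remaining $p\in\Pi$, Proposition \ref{exists} gives a transversal lattice in some $U^{\oplus r_p}$.

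Replace $V$ by $V^{\oplus r}$, where $r$ is a common multiple of the $r_p$. Modify the lattice at the remaining primes so that its dual is a sum of copies of the transversal one. Rescale it and apply \ref{zarhin}. By Lemma \ref{summand}(2), we obtain a self-dual lattice whose dual is transversal at all places above $\Pi$. Corollary \ref{final} now gives both theorems.
\end{proof}

\subsection{Toroidal compactifications of integral models}
Let $\sS_K^\Sigma$ denote the toroidal compactifications of \cite{MP}. Lan \cite[Theorem 2.2]{Lan} shows that if $K$ and $K'$ are neat and $\sS_K\to\sS_{K'}$ is a closed embedding, then it extends to a closed embedding of toroidal compactifications for suitable cone decompositions. As in \cite[\S3.3]{Xu}, combining this with Theorem \ref{main} gives the following.

\begin{cor}
In the situation of Theorem \ref{main}, there are cone decompositions $\Sigma$ and $\Sigma'$ for which $\sS_K^\Sigma(G,X)\to\sS_{K'}^{\Sigma'}(\GSp,S^\pm)$ is a closed embedding.
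\end{cor}

\end{document}
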